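\documentclass[a4paper, 11pt, fleqn, leqno]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\bx}{\operatorname{box}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\High}{\operatorname{High}}
\newcommand{\NW}{\operatorname{NW}}
\newcommand{\SE}{\operatorname{SE}}

\title{Boxicity of Circular-arc Graphs:\\ Hardness and Approximation Within One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that computing the boxicity of a circular-arc graph is NP-hard, as Adiga, Babu, and Chandran predicted in 2011.
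  We also show that a box representation with at most one dimension more than the optimum can be found in polynomial time, which is best possible unless $\mathrm{P}=\mathrm{NP}$.
  For a circular-arc graph of boxicity~$k$, the previous guarantee was~$2k+1$ dimensions, or~$k+2$ when a normal model is given.
  We work on the unrolled circle, where a single kind of cyclic obstruction determines the boxicity up to one.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite graphs without loops or parallel edges.  For a graph~$G$ we write~$V(G)$ for its vertex set and~$\chi(G)$ for its chromatic number.  A \emph{non-edge} is a pair of distinct nonadjacent vertices.  Pairs of numbers are compared coordinatewise.  For two sets~$A$ and~$B$ of numbers,~$A<B$ means that every element of~$A$ is smaller than every element of~$B$.

A \emph{circular-arc model} of~$G$ consists of closed arcs of a circle, one for each vertex, whose intersection graph is~$G$.  Graphs having such a model are \emph{circular-arc graphs}.  The \emph{boxicity}~$\bx(G)$, introduced by Roberts~\cite{roberts}, is the least~$k$ such that~$G$ is the intersection graph of axis-parallel boxes in~$\mathbb{R}^k$.  Equivalently, it is the least number of interval graphs on~$V(G)$ whose edge sets intersect in that of~$G$.  Arcs and boxes are thus two ways of generalizing intervals, and they can be far apart.  No graph on~$n$ vertices has boxicity above~$n/2$, and this value is attained by the complement of a perfect matching~\cite{roberts}, which is a circular-arc graph.

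Computing boxicity is NP-hard~\cite{cozzens, yannakakis}, even for the target value two~\cite{kratochvil}.  It cannot be approximated within a factor of~$n^{1-\varepsilon}$ unless $\mathrm{NP}=\mathrm{ZPP}$~\cite{cln}.  For circular-arc graphs, Bhowmick and Chandran~\cite{bhowmick} proved several upper bounds, and Adiga, Babu, and Chandran~\cite{abc} initiated the algorithmic study.  A model is \emph{normal} if no two of its arcs cover the circle.

\begin{theorem}[\cite{abc}]\label{thm:abc}
  Given a circular-arc graph of boxicity~$k$, one can find in polynomial time a box representation of dimension at most~$2k+1$.  The bound improves to~$k+2$ if a normal model is given, and to~$k$ if the vertex set is the union of two cliques.
\end{theorem}

They left the complexity of the exact problem open.  Treewidth and pathwidth are tractable on circular-arc graphs, whereas coloring and branchwidth are not, and they expressed the belief that boxicity is among the NP-complete problems~\cite[Section~1 of the arXiv version]{abc}.  To the best of our knowledge, this has remained undecided, and Theorem~\ref{thm:abc} has not been improved.

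\paragraph{Coils.}
McConnell~\cite{mcconnell} recognizes circular-arc graphs by \emph{flipping} all arcs through a point, that is, by exchanging the two ends of each of them.  Cao and Krawczyk~\cite{ck2, ck3} turned this operation into a structural tool.  They locate an obstruction after flipping, where it is simple, and use minimality to translate it back into the original graph.  In this way they found all minimal chordal graphs that are not circular-arc graphs.  The map~$\varphi$ below also exchanges the two ends of an arc, but we flip repeatedly and count the flips.

Let~$\mathcal{A}$ be a model of a graph~$G$ on~$n$ vertices.  We may assume that the circle is~$\mathbb{R}/\Lambda\mathbb{Z}$ with~$\Lambda=2n$, that the endpoints are distinct integers, and that no arc is the whole circle.  We unroll the circle and let
\[
  \Omega=\{(x,y)\in\mathbb{Z}^2\mid x\le y\le x+\Lambda\},\qquad \varphi(x,y)=(y,x+\Lambda).
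\]
A pair~$(x,y)$ stands for the arc from~$x$ to~$y$, and~$\varphi$ flips this arc.  The map~$\varphi$ is an order automorphism of~$\Omega$.  It satisfies~$z\le\varphi(z)$ and increases the sum of the coordinates by~$\Lambda$.

\begin{definition}[Steps and coils]
  A \emph{step} is a pair~$(z,z')$ of points~$z=(x,y)$ and~$z'=(x',y')$ such that
  \[
    x<x'\le y<y'\le x+\Lambda
  \]
  and both~$[x',y]$ and~$[y',x+\Lambda]$ are, modulo~$\Lambda$, arcs of~$\mathcal{A}$.  We call them the \emph{arcs of the step}.
  A \emph{coil} of \emph{length}~$m\ge1$ and \emph{winding number}~$j$ is a sequence of steps~$(z_1,z_1'),\ldots,(z_m,z_m')$ with
  \[
    z_1'\le z_2,\quad z_2'\le z_3,\quad \ldots,\quad z_{m-1}'\le z_m,\quad z_m'\le\varphi^j(z_1).
  \]
\end{definition}

In a step, the two coordinates advance across the two gaps between a pair of disjoint arcs.  Every non-edge yields a step, and applying~$\varphi$ or~$\varphi^{-1}$ to a step gives another step with the same arcs.  Comparing coordinate sums shows that~$j\ge1$ in every coil.  For example, in the usual model of the complement of a matching with~$m$ edges, the~$m$ non-edges form a coil of winding number one.  Let~$\mu(\mathcal{A})$ be the least nonnegative integer~$k$ such that~$m\le kj$ for all coils.

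\paragraph{Our results.}
Coils determine the boxicity up to one, whichever model we start from.

\begin{theorem}\label{thm:approx}
  If~$\mathcal{A}$ is a circular-arc model of a graph~$G$ on~$n$ vertices, then
  \[
    \bx(G)\le\mu(\mathcal{A})\le\bx(G)+1.
  \]
  A box representation of~$G$ of dimension~$\mu(\mathcal{A})$ can be computed in~$O(n^4\log n)$ time.
\end{theorem}

A model can be found in linear time~\cite{mcconnell}, so it need not be part of the input.  Our main result shows that the remaining dimension cannot be saved in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
  Given a circular-arc graph~$G$ and an integer~$k$, it is NP-complete to decide whether~$\bx(G)\le k$.  This holds even if~$V(G)$ is the union of two cliques and an independent set.
\end{theorem}

By Theorem~\ref{thm:abc}, the problem becomes tractable when the independent set is absent.  In our reduction the independent set consists of short arcs, which a coordinate of a box representation may place far above or far below their surroundings.  We first express the use of this freedom as a coloring problem on a sequence of intervals (Section~\ref{sec:tasks}).  We then encode planar satisfiability in that problem (Section~\ref{sec:main}).  The number~$k$ grows with the input, and we make no claim about fixed~$k$.

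Several ingredients have precedents.  Bhowmick and Chandran~\cite{bhowmick} obtain interval supergraphs by projecting the circle onto lines, and Suchan and Todinca~\cite{suchan} describe interval completions by folding the circle.  The functions of Proposition~\ref{prop:functions} express the same idea.  The exact case of Theorem~\ref{thm:abc} rests on a min--max theorem of Abueida et al.~\cite{abueida}.  Related min--max theorems, in which the objects to be covered are pairs of sets or rectangles, are due to Frank and Jord\'an~\cite{frank} and to Soto and Telha~\cite{soto}.  Solving a cyclic problem by difference constraints with a parameter is a technique of Bartholdi et al.~\cite{bartholdi}.  

\section{Flip counters}\label{sec:flipping}

We start by replacing boxes with functions.  All functions on a circle are real-valued and take finitely many values.  A function~$f$ \emph{separates} two arcs~$A$ and~$B$ if~$f(A)<f(B)$ or~$f(B)<f(A)$.

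\begin{proposition}\label{prop:functions}
  Fix a circular-arc model of~$G$.  Then~$\bx(G)\le k$ if and only if there are~$k$ functions on the circle such that every two disjoint arcs of the model are separated by one of them.
\end{proposition}
\begin{proof}
  Given a function~$f$, assign the interval~$[\min f(A),\max f(A)]$ to the vertex with arc~$A$.  This defines an interval supergraph of~$G$, in which two vertices are nonadjacent precisely when~$f$ separates their arcs.

  Conversely, take a model of an interval supergraph of~$G$.  The arcs through a point~$p$ of the circle form a clique, so the corresponding intervals share a point.  Let~$f(p)$ be such a point, chosen to depend only on the clique.  Then~$f$ maps the arc of each vertex into its interval, and hence separates any two arcs whose intervals are disjoint.
\end{proof}

For the rest of this section,~$\mathcal{A}$ is a model as in the introduction.  Theorem~\ref{thm:approx} is trivial for complete graphs, which have no steps and boxicity zero, so we assume that a step exists.  We regard functions on the circle as~$\Lambda$-periodic functions on~$\mathbb{Z}$.  This loses nothing, because all endpoints are integers and we can set~$f(p)=f(\lfloor p\rfloor)$.  A function \emph{separates a step} if it separates the two arcs of the step.

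McConnell's transformation at a point~$p$ can be read off the number
\[
  \pi_p(x,y)=\lfloor (x-p)/\Lambda\rfloor+\lfloor (y-p)/\Lambda\rfloor .
\]
If~$p$ is not an integer, then this number is odd exactly when the arc from~$x$ to~$y$ contains~$p$, that is, when the arc gets flipped.  The function~$\pi_p$ is nondecreasing and grows by one with every flip.  We keep these two properties and allow a larger rate of growth.

\begin{definition}[Flip counter]
  A \emph{flip counter of rate~$k$} is a nondecreasing function~$\pi\colon\Omega\to\mathbb{Z}$ such that~$\pi(\varphi(z))=\pi(z)+k$ for all~$z\in\Omega$, and~$\pi(z')\ge\pi(z)+1$ for every step~$(z,z')$.
\end{definition}

\begin{lemma}\label{lem:duality}
  Let~$1\le k\le n$.  A flip counter of rate~$k$ exists if and only if~$m\le kj$ for every coil of length~$m$ and winding number~$j$.  In~$O(n^4)$ time we can find one or report that none exists.
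\end{lemma}
\begin{proof}
  Following a flip counter along a coil gives~$\pi(z_1)+m\le\pi(\varphi^j(z_1))=\pi(z_1)+kj$.

  For the converse, note that the order on~$\Omega$ is generated by \emph{unit moves} within~$\Omega$, which increase one coordinate by one.  We thus need~$\pi(z')\ge\pi(z)+e$ for every unit move~$(z,z')$, with~$e=0$, and for every step~$(z,z')$, with~$e=1$.  Each orbit of~$\varphi$ has exactly one point with~$0\le x+y<\Lambda$, and there are~$O(n^2)$ such points.  If~$\bar z$ and~$\bar z'$ are these points for~$z=\varphi^a(\bar z)$ and~$z'=\varphi^b(\bar z')$, then the requirement reads
  \[
    \pi(\bar z')\ge\pi(\bar z)+e-k(b-a).
  \]
  This is a system of~$O(n^2)$ difference constraints.  In~$O(n^4)$ time the Bellman--Ford algorithm returns an integral solution or a cycle of constraints whose constants have a positive sum.  Such a cycle lifts to a sequence of unit moves and steps leading from some~$z$ to~$\varphi^j(z)$.  The sum is~$m-kj$, where~$m$ is the number of steps, and these steps form a coil with~$m>kj$.
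\end{proof}

Each of~$k$ consecutive values of a flip counter yields one dimension.

\begin{lemma}\label{lem:upper}
  From a flip counter~$\pi$ of rate~$k$, where~$1\le k\le n$, we can construct a box representation of~$G$ of dimension~$k$ in~$O(n^3)$ time.
\end{lemma}
\begin{proof}
  Every non-edge has a step~$(z,z')$ with~$\pi(z')\in\{1,\ldots,k\}$: take any of its steps and apply a power of~$\varphi$.  Fix~$h\in\{1,\ldots,k\}$.  By Proposition~\ref{prop:functions}, it suffices to find one function that separates all steps with~$\pi(z')=h$.

  The set~$Z=\{z\in\Omega\mid\pi(z)<h\}$ is closed downward.  For~$d=0,\ldots,\Lambda$, let~$x_d$ be the largest~$x$ with~$(x,x+d)\in Z$.  It exists because adding~$\Lambda$ to both coordinates increases~$\pi$ by~$2k$.  Since~$Z$ is closed downward,~$x_{d+1}\in\{x_d-1,x_d\}$.  Hence the sets
  \[
    J_d=\{x_d+1,\ldots,x_d+d\}
  \]
  form a chain that starts with the empty set and grows by one element at a time.  Let~$f(p)$ be the least~$d$ such that~$J_d$ contains an integer congruent to~$p$ modulo~$\Lambda$.

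  Consider a step with~$z=(x,y)\in Z$ and~$z'=(x',y')\notin Z$.  We have~$(y-\Lambda,y)\le z$ and~$z'\le(x',x'+\Lambda)$, so~$y-\Lambda\le x_\Lambda<x'$.  Thus~$J_\Lambda$ contains~$U=\{x',\ldots,y\}$.  Let~$d$ be the least index with~$U\subseteq J_d$.  The element added to~$J_{d-1}$ belongs to~$U$.
  \begin{itemize}
  \item If~$x_d=x_{d-1}-1$, then~$x_{d-1}=x'$ and~$J_d=\{x',\ldots,x'+d-1\}$.  Since~$(x',x'+d-1)\in Z$ and~$z'\notin Z$, we get~$x'+d-1<y'$.
  \item If~$x_d=x_{d-1}$, then~$x_{d-1}=y-d$ and~$J_d=\{y-d+1,\ldots,y\}$.  Since~$(y-d+1,y)\notin Z$ and~$z\in Z$, we get~$y-d+1>x$.
  \end{itemize}
  In both cases~$J_d$ lies strictly between~$x$ and~$y'$.  Therefore~$f\le d$ on~$[x',y]$ and~$f>d$ on~$[y',x+\Lambda]$.  The function and the resulting intervals take~$O(n^2)$ time for each~$h$.
\end{proof}

It remains to translate coils back into lower bounds.  The functions just constructed rise once and fall once around the circle, while those of an optimal representation may oscillate.  We need two observations about arbitrary functions.  The first is that an interval graph has no induced cycle of length four.

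\begin{proposition}\label{prop:c4}
  If two steps~$(z,z')$ and~$(\tilde z,\tilde z')$ satisfy~$z'\le\tilde z$ and~$\tilde z'\le\varphi(z)$, then no function separates both.
\end{proposition}
\begin{proof}
  With the obvious notation,~$x<x'\le\tilde x<\tilde x'\le y<y'\le\tilde y<\tilde y'\le x+\Lambda$.  The two arcs of the first step contain~$\{\tilde x,y\}$ and~$\{\tilde y,x+\Lambda\}$, respectively.  Those of the second contain~$\{y,\tilde y\}$ and~$\{x+\Lambda,\tilde x+\Lambda\}$.  Suppose that~$f$ separates both steps.  The first step shows that~$f(\tilde x)-f(\tilde y)$ and~$f(y)-f(x)$ are nonzero and have the same sign.  The second shows that they have opposite signs.
\end{proof}

The second is that counting flips at the two extrema of a function gives nearly a flip counter of rate one for the steps it separates.

\begin{lemma}\label{lem:psi}
  For every nonconstant function~$f$, there is an integer-valued function~$\psi$, defined on the points~$(x,y)\in\Omega$ with~$f(x)\ne f(y)$, that has the following properties.
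  \begin{enumerate}[i)]
  \item $\psi(\varphi(z))=\psi(z)+1$.
  \item If~$f$ separates the step~$(z,z')$, then~$\psi(z')=\psi(z)+1$.
  \item If~$f$ separates the steps~$(z,z')$ and~$(\tilde z,\tilde z')$, and if~$z'\le\tilde z$ but~$\psi(z')>\psi(\tilde z)$, then
  \[
    \tilde z\le\varphi(z')\quad\text{and}\quad\varphi(z)\le\tilde z'.
  \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose integers~$p_0<p_1<p_0+\Lambda$ at which~$f$ attains its minimum and its maximum, respectively, and set~$p_{h+2}=p_h+\Lambda$ for all~$h\in\mathbb{Z}$.  Let~$\seg(x)=h$ when~$p_h\le x<p_{h+1}$, and let~$\kappa(x,y)=\seg(x)+\seg(y)$.  Up to an additive constant,~$\kappa$ is~$\pi_{p_0}+\pi_{p_1}$.  If~$\kappa(z)$ is even, set~$\psi(z)=\kappa(z)/2$.  Otherwise, one of the two integers~$(\kappa(z)\pm1)/2$ is even and the other is odd.  For~$z=(x,y)$, let~$\psi(z)$ be the even one if~$f(x)<f(y)$, and the odd one if~$f(x)>f(y)$.

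  (i) A flip increases~$\kappa$ by two and reverses the sign of~$f(x)-f(y)$.

  (ii) By (i), it suffices to show that
  \begin{equation}\label{eq:rectangle}
    \text{$\psi$ is constant on the rectangle~$R=\{\zeta\in\mathbb{Z}^2\mid z'\le\zeta\le\varphi(z)\}$.}
  \end{equation}
  This rectangle is the product of the two arcs of the step.  Hence all its points~$(\xi,\eta)$ satisfy~$\xi<\eta<\xi+\Lambda$, and~$f(\xi)-f(\eta)$ has the same sign at all of them.  Consider a unit move from~$(\xi-1,\eta)$ to~$(\xi,\eta)$ within~$R$.  It changes neither~$\kappa$ nor~$\psi$ unless~$\xi=p_h$ for some~$h$.  In that case~$\seg(\eta)\in\{h,h+1\}$, so~$\kappa$ lies in~$\{2h-1,2h,2h+1\}$ at both points.  Moreover,~$f(\xi)<f(\eta)$ if and only if~$h$ is even.  Thus~$\psi=h$ at both points.  A unit move in the second coordinate becomes one in the first after applying~$\varphi$, and is handled by (i).  This proves~\eqref{eq:rectangle}.

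  (iii) Since~$\kappa$ is nondecreasing,
  \[
    2\psi(z')\le\kappa(z')+1\le\kappa(\tilde z)+1\le2\psi(\tilde z)+2\le2\psi(z').
  \]
  Hence~$\kappa(z')=\kappa(\tilde z)$, and this number is odd.  On~$\Omega$ we have~$\seg(y)-\seg(x)\in\{0,1,2\}$.  It follows that for some~$h$,
  \[
    \seg(x')=\seg(\tilde x)=h\quad\text{and}\quad\seg(y')=\seg(\tilde y)=h+1.
  \]
  Then~$\tilde x<y'$ and~$\tilde y<x'+\Lambda$, which gives~$\tilde z\le\varphi(z')$.

  Apply~\eqref{eq:rectangle} to the steps~$(z,z')$ and~$(\varphi^{-1}(\tilde z),\varphi^{-1}(\tilde z'))$.  The function~$\psi$ equals~$\psi(z')$ on the rectangle from~$z'$ to~$\varphi(z)$, and it equals~$\psi(\tilde z)$ on the rectangle from~$\varphi^{-1}(\tilde z')$ to~$\tilde z$.  So these rectangles are disjoint.  If~$\varphi^{-1}(\tilde z')\le\varphi(z)$, then the coordinatewise maximum of~$z'$ and~$\varphi^{-1}(\tilde z')$ would lie in both.  Therefore~$\tilde y'-\Lambda>y$ or~$\tilde x'>x+\Lambda$.  In the first case,~$\tilde x'\ge\tilde y'-\Lambda>y$ and~$\tilde y'>y+\Lambda\ge x+\Lambda$.  In the second,~$\tilde y'\ge\tilde x'>x+\Lambda\ge y$.  Either way,~$\varphi(z)\le\tilde z'$.
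\end{proof}

Minimality now excludes the situation of Lemma~\ref{lem:psi}(iii), at the price of one dimension.

\begin{lemma}\label{lem:lower}
  If~$\bx(G)=k$, then~$m\le(k+1)j$ for every coil of length~$m$ and winding number~$j$.
\end{lemma}
\begin{proof}
  Suppose otherwise, and take a coil with~$m>(k+1)j$ for which~$m$ is minimum.  Extend it to all integer indices by~$z_{i+m}=\varphi^j(z_i)$ and~$z'_{i+m}=\varphi^j(z'_i)$.  We claim that
  \begin{equation}\label{eq:minimal}
    \text{if~$i<i'$ and~$\varphi(z_i)\le z'_{i'}$, then~$i'-i-1\ge k$.}
  \end{equation}
  Otherwise~$t=i'-i+1$ is at most~$k+1$, and hence less than~$m$.  We have
  \[
    z'_{i+m-1}\le\varphi^j(z_i)\le\varphi^{j-1}(z'_{i'})\le\varphi^{j-1}(z_{i'+1}).
  \]
  So the steps~$i'+1,\ldots,i+m-1$ form a coil of winding number~$j-1$ and length~$m-t>(k+1)(j-1)$, contradicting the minimality.

  Take~$k$ functions as in Proposition~\ref{prop:functions}.  Let~$f$ be one of them that separates some step of the coil, and let~$\psi$ be given by Lemma~\ref{lem:psi}.  Consider two indices~$i<i'$ that are consecutive among the steps separated by~$f$.  We argue that
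  \begin{equation}\label{eq:monotone}
    \psi(z_i')\le\psi(z_{i'}).
  \end{equation}
  If not, then Lemma~\ref{lem:psi}(iii) applies, and by~\eqref{eq:minimal} there are at least~$k$ steps strictly between~$i$ and~$i'$.  For any two of them, with indices~$g<g'$, we have~$z'_g\le z_{g'}$ and
  \[
    z'_{g'}\le z_{i'}\le\varphi(z'_i)\le\varphi(z_g).
  \]
  By Proposition~\ref{prop:c4}, these steps need~$k$ different functions.  None of them is~$f$, which is impossible.

  By~\eqref{eq:monotone} and Lemma~\ref{lem:psi}(ii), the number of steps among~$i,\ldots,i+m-1$ separated by~$f$ is at most~$\psi(z_{i+m})-\psi(z_i)$.  This difference is~$j$ by Lemma~\ref{lem:psi}(i).  Thus each function separates at most~$j$ steps of the coil, and~$m\le kj$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  Lemma~\ref{lem:lower} gives~$1\le\mu(\mathcal{A})\le\bx(G)+1\le n$.  Binary search with Lemma~\ref{lem:duality} finds~$\mu(\mathcal{A})$ and a flip counter of this rate.  Lemma~\ref{lem:upper} turns it into a box representation.
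\end{proof}

\section{Task sequences}\label{sec:tasks}

This section reduces a coloring problem to the boxicity of circular-arc graphs.  It uses only Proposition~\ref{prop:functions} from the previous section, and~$n$ now denotes the length of a sequence.

A \emph{task} is a nonempty open interval of the real line with at least one finite end.  It is a \emph{gate} if both ends are finite, a \emph{peak} if it has the form~$(\ell,+\infty)$, and a \emph{dip} if it has the form~$(-\infty,h)$.  The finite end of a peak or a dip is its \emph{level}.  In a sequence of tasks~$(\ell_1,h_1),\ldots,(\ell_n,h_n)$ we refer to the tasks by their indices.

\begin{definition}[Colorings]
  Two tasks~$i<j$ \emph{conflict} if~$\ell_i\ge h_j$, with one exception: a peak~$i$ never conflicts with a dip~$j>i+1$.  A coloring of the tasks is \emph{proper} if conflicting tasks have different colors.  A proper coloring is \emph{strong} if no color class contains a peak~$i$, a gate~$g$, and a dip~$j$ with~$i<g<j$ and~$\ell_i\ge h_j$.
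\end{definition}

\begin{definition}[Regular sequence]
  For~$k\ge2$, a sequence of at least~$k$ tasks is \emph{$k$-regular} if
  \begin{enumerate}[{{R}1)}]
  \item the first~$k$ tasks are pairwise conflicting gates, and so are the last~$k$;
  \item the levels of the peaks strictly increase along the sequence, and so do those of the dips; and
  \item every finite end of a task is at least the level of every earlier dip, and at most the level of every later peak.
  \end{enumerate}
\end{definition}

Fix a~$k$-regular sequence~$T$ of~$n$ tasks.  Only the relative order of the finite ends matters.  We may thus assume that they are even integers strictly between~$0$ and an even number~$D=O(n)$.

We build a circle from two segments, $X=[0,2n+2]$ and~$Y=[-1,D+1]$.  Their lower ends are glued into a point~$a$, and their upper ends into a point~$b$.  For~$x\in X$ and~$y\in Y$, let~$\Low(x,y)$ be the closed arc with ends~$x$ and~$y$ that contains~$a$.  Let~$\High(x,y)$ be its flip, which contains~$b$.  We call these arcs \emph{long}.  Flipping at~$b$ turns disjointness into containment: the arcs~$\Low(x,y)$ and~$\High(x',y')$ are disjoint exactly when~$x<x'$ and~$y<y'$.  For an odd integer~$x$, the \emph{short} arc~$S_x$ is the subsegment~$[x-\frac12,x+\frac12]$ of~$X$.

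Task~$i$ is represented by the following \emph{pair} of disjoint arcs; see Figure~\ref{fig:pairs}.
\[
  L_i=\begin{cases} S_{2i-1} & \text{if $i$ is a dip,}\\ \Low(2i-\frac12,\ell_i+\frac12) & \text{otherwise,}\end{cases}
  \qquad
  H_i=\begin{cases} S_{2i+1} & \text{if $i$ is a peak,}\\ \High(2i+\frac12,h_i-\frac12) & \text{otherwise.}\end{cases}
\]

\begin{figure}[ht]
  \centering\small
  \begin{tikzpicture}
    \foreach \s/\name in {0/gate, 4.5/peak, 9/dip} {
      \begin{scope}[xshift=\s cm]
        \draw[dashed] (0,0) circle (1);
        \fill (0,-1) circle (1.2pt) node[above] {$a$};
        \fill (0,1) circle (1.2pt) node[below] {$b$};
        \node at (-.7,0) {$X$};
        \node at (.7,0) {$Y$};
        \node at (0,-1.8) {\name};
      \end{scope}
    }
    \draw[very thick] (190:1.15) arc (190:340:1.15);
    \draw[very thick] (20:1.15) arc (20:170:1.15);
    \node at (225:1.5) {$L_i$}; \node at (135:1.5) {$H_i$};
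    \begin{scope}[xshift=4.5cm]
      \draw[very thick] (190:1.15) arc (190:390:1.15);
      \draw[very thick] (150:1.15) arc (150:170:1.15);
      \node at (225:1.5) {$L_i$}; \node at (160:1.5) {$H_i$};
    \end{scope}
    \begin{scope}[xshift=9cm]
      \draw[very thick] (190:1.15) arc (190:210:1.15);
      \draw[very thick] (-30:1.15) arc (-30:170:1.15);
      \node at (200:1.5) {$L_i$}; \node at (135:1.5) {$H_i$};
    \end{scope}
  \end{tikzpicture}
  \caption{The pairs of arcs for the three kinds of tasks.}
  \label{fig:pairs}
\end{figure}

Arcs of different tasks may be disjoint as well.  To take care of these unintended non-edges, we add further arcs that use up exactly~$n-1$ dimensions.

Let~$\lambda_i$ be the level of the last dip among the tasks~$1,\ldots,i$, or~$0$ if there is none.  Let~$\rho_i$ be the level of the first peak among~$i,\ldots,n$, or~$D$ if there is none.  By R2 and R3, both sequences are nondecreasing, and the finite ends of task~$i$ lie in~$[\lambda_i,\rho_i]$.  For~$p=1,\ldots,n-1$, set
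\[
  y^p_0=0,\qquad y^p_i=\lambda_i\ \ (1\le i\le p),\qquad y^p_i=\rho_i\ \ (p<i\le n),\qquad y^p_{n+1}=D.
\]
The number~$y_i^p$ is nondecreasing in~$i$ and nonincreasing in~$p$.  Since~$\rho_i=\ell_i$ for a peak and~$\lambda_i=h_i$ for a dip, every task~$i$ satisfies
\begin{equation}\label{eq:avoid}
  y^p_i\le\ell_i\quad\text{or}\quad y^p_i\ge h_i.
\end{equation}
Let~$\Gamma_p$ be the lattice path from~$(1,0)$ to~$(2n+1,D)$ consisting of the points~$(2i,y^p_i)$ for~$1\le i\le n$, and the integer points~$(2i+1,y)$ with~$y^p_i\le y\le y^p_{i+1}$ for~$0\le i\le n$.  It proceeds by unit moves to the right and upward.  Put~$\varepsilon=1/(8n)$.  For every~$p$ and every point~$(x,y)$ of~$\Gamma_p$, we introduce the \emph{auxiliary pair}~$P=(p;x,y)$ with the arcs
\begin{align*}
  L_P&=\Low\bigl(x+2p\varepsilon,\ y-(2p+1)\varepsilon\bigr),\\
  H_P&=\High\bigl(x+(2p+1)\varepsilon,\ y-2p\varepsilon\bigr).
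\end{align*}
All offsets here are smaller than~$\frac12$.

Let~$G(T)$ be the intersection graph of the arcs of all pairs, where equal arcs are identified.  It is a circular-arc graph on~$O(n^2)$ vertices.  The arcs through~$a$ form a clique, so do those through~$b$, and the short arcs form an independent set.

Two pairs~$P$ and~$Q$ \emph{clash} if~$L_P$ meets~$H_Q$ and~$L_Q$ meets~$H_P$.  In this case no function~$f$ satisfies both~$f(L_P)<f(H_P)$ and~$f(L_Q)<f(H_Q)$.  To describe the clashes, we attach quadrants of~$\mathbb{Z}^2$ to each task~$i$ and each auxiliary pair~$Q=(q;x',y')$:
\begin{align*}
  \NW(i)&=\{(x,y)\mid x<2i,\ y\ge h_i\}, & \SE(i)&=\{(x,y)\mid x>2i,\ y\le\ell_i\},\\
  \NW(Q)&=\{(x,y)\mid x\le x',\ y\ge y'\}, & \SE(Q)&=\emptyset.
\end{align*}

\begin{proposition}\label{prop:clash}
  Two tasks clash if and only if they conflict.  No two auxiliary pairs of the same path clash.  If~$Q$ is a task or an auxiliary pair of a path~$\Gamma_q$ with~$q>p$, then~$(p;x,y)$ clashes with~$Q$ if and only if~$(x,y)\in\NW(Q)\cup\SE(Q)$.
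\end{proposition}
\begin{proof}
  Let~$i<j$ be tasks.  The arcs~$L_i$ and~$H_j$ can meet only in~$Y$, and as the ends are even, they do so exactly when~$\ell_i\ge h_j$.  The arcs~$H_i$ and~$L_j$ meet unless they are two different short arcs, that is, unless~$i$ is a peak,~$j$ is a dip, and~$j>i+1$.

  Let~$P=(p;x,y)$.  For a task~$i$, the arc~$H_P$ meets~$L_i$ if and only if~$x<2i$ or~$y\le\ell_i$.  The arc~$L_P$ meets~$H_i$ if and only if~$x>2i$ or~$y\ge h_i$.  The conjunction of these conditions says that~$(x,y)\in\NW(i)\cup\SE(i)$.

  Now let~$Q=(q;x',y')$.  If~$q=p$, then~$H_P$ meets~$L_Q$ if and only if~$x<x'$ or~$y<y'$, which means that~$P$ precedes~$Q$ on~$\Gamma_p$.  Hence they do not clash.  If~$q>p$, then~$H_P$ meets~$L_Q$ if and only if~$x\le x'$ or~$y<y'$, while~$L_P$ meets~$H_Q$ if and only if~$x>x'$ or~$y\ge y'$.  So they clash if and only if~$(x,y)\in\NW(Q)$, or~$x>x'$ and~$y<y'$.  The latter is impossible, because an index~$i$ with~$x'\le2i\le x$ gives~$y'\le y^q_i\le y^p_i\le y$.
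\end{proof}

We shall remove the paths one at a time by exchanging two colors, as in a Kempe chain argument.

\begin{lemma}\label{lem:kempe}
  Let~$I=\{P_1,\ldots,P_m\}$ be a nonempty independent set of a graph~$F$.  Suppose that the neighbors in~$I$ of each vertex outside~$I$ form a nonempty set of consecutive elements, and that every two adjacent vertices outside~$I$ have a common neighbor in~$I$.  Then~$\chi(F)=\chi(F-I)+1$.
\end{lemma}
\begin{proof}
  Take an optimal coloring of~$F$.  Suppose that~$P_1,\ldots,P_i$ have color~$c$ and~$P_{i+1}$ has color~$c'\ne c$.  Let~$U$ consist of~$P_{i+1},\ldots,P_m$ and all vertices outside~$I$ with no neighbor among~$P_1,\ldots,P_i$.  Consider a vertex~$v\notin U$ with a neighbor in~$U$.  Then~$v\notin I$, and~$v$ has a neighbor among~$P_1,\ldots,P_i$.  By the hypothesis on common neighbors, it also has one among~$P_{i+1},\ldots,P_m$.  Hence~$v$ is adjacent to~$P_i$ and~$P_{i+1}$, and its color is neither~$c$ nor~$c'$.  We may therefore exchange~$c$ and~$c'$ on~$U$.

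  Repeating this makes~$I$ monochromatic, and then no other vertex has its color.  Thus~$\chi(F)\ge\chi(F-I)+1$.  The reverse inequality holds because~$I$ is independent.
\end{proof}

\begin{lemma}\label{lem:chi}
  If all pairs can be colored with~$k+n-1$ colors so that clashing pairs have different colors, then~$T$ has a proper~$k$-coloring.
\end{lemma}
\begin{proof}
  For~$p=1,\ldots,n$, let~$F_p$ be the graph of clashes on the tasks and the auxiliary pairs of~$\Gamma_p,\ldots,\Gamma_{n-1}$.  Then~$F_n$ is the graph of conflicts.  It suffices to verify the hypotheses of Lemma~\ref{lem:kempe} for~$F_p$,~$p<n$, where~$I$ consists of the pairs of~$\Gamma_p$ in their order along the path.  We use Proposition~\ref{prop:clash} throughout.

  For each vertex~$Q\notin I$, the path~$\Gamma_p$ meets exactly one of~$\NW(Q)$ and~$\SE(Q)$.  For a task~$i$ this follows from~\eqref{eq:avoid}: the path meets~$\SE(i)$ if and only if~$y_i^p\le\ell_i$, and it meets~$\NW(i)$ if and only if~$y_i^p\ge h_i$.  For~$Q=(q;x',y')$, the highest point of~$\Gamma_p$ in column~$x'$ belongs to~$\NW(Q)$.  Since~$\Gamma_p$ is monotone, its points in one quadrant are consecutive.  This is the first hypothesis.

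  Now let~$A,B\notin I$ clash.  Suppose first that one of them, say~$A$, is an auxiliary pair whose point lies in~$\NW(B)$.  Then~$\Gamma_p$ meets~$\NW(A)\subseteq\NW(B)$, and we are done.  Otherwise we may assume that~$A$ is a task~$i$, and that~$B$ is either a task~$j>i$ with~$\ell_i\ge h_j$ or an auxiliary pair whose point lies in~$\SE(i)$.  In both cases,
  \[
    \NW(A)\subseteq\NW(B),\qquad\SE(B)\subseteq\SE(A),\qquad\SE(A)\cap\NW(B)\ne\emptyset.
  \]
  We are done if~$\Gamma_p$ meets~$\NW(A)$ or~$\SE(B)$.  So assume that it meets
  \[
    \SE(A)=\{x\ge x_A,\ y\le y_A\}\quad\text{and}\quad\NW(B)=\{x\le x_B,\ y\ge y_B\},
  \]
  where~$1\le x_A\le x_B$ and~$0\le y_B\le y_A$.  The first point of~$\Gamma_p$ with~$x\ge x_A$ has~$x=x_A$ and~$y\le y_A$.  The first point with~$y\ge y_B$ has~$y=y_B$ and~$x\le x_B$.  The later of these two points lies in both quadrants, and gives a common neighbor of~$A$ and~$B$.
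\end{proof}

The next two lemmas are the two directions of the reduction.

\begin{lemma}\label{lem:box-to-coloring}
  If~$\bx(G(T))\le k+n-1$, then~$T$ has a proper~$k$-coloring.
\end{lemma}
\begin{proof}
  Take~$k+n-1$ functions as in Proposition~\ref{prop:functions}.  After changing signs, each of them satisfies~$f(a)\le f(b)$.  We show that
  \begin{equation}\label{eq:oriented}
    \text{if~$f$ separates~$L_P$ and~$H_P$, then~$f(L_P)<f(H_P)$.}
  \end{equation}
  This is clear if both arcs are long, because then~$a\in L_P$ and~$b\in H_P$.

  Consider the tasks~$1,\ldots,k$, the auxiliary pairs~$(p;2p+1,\ell_p)$ for~$p<k$, and the auxiliary pairs~$(p;2k+1,0)$ for~$p\ge k$.  The auxiliary pairs exist because~$\lambda_p\le\ell_p\le\rho_{p+1}$ for~$p<k$, and~$\lambda_k=0$.  By R1 and Proposition~\ref{prop:clash}, these~$k+n-1$ pairs consist of long arcs and clash pairwise.  Hence each function~$f$ separates one of them, say~$Q$.  The arc~$H_Q$ contains the short arc~$H_i$ of every peak~$i$, so~$f$ exceeds~$f(a)$ on~$H_i$.  As~$a\in L_i$, this proves~\eqref{eq:oriented} for peaks.

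  For dips, use the last~$k$ tasks, the pairs~$(p;2(n-k)+1,D)$ for~$p\le n-k$, and the pairs~$(p;2p+1,\ell_p)$ for~$p>n-k$.  They also clash pairwise, and for each such pair~$Q$, the arc~$L_Q$ contains the short arc~$L_j$ of every dip~$j$.  So~$f$ is smaller than~$f(b)$ on~$L_j$, while~$b\in H_j$.

  Color each pair by a function that separates it.  By~\eqref{eq:oriented}, clashing pairs get different colors, and Lemma~\ref{lem:chi} applies.
\end{proof}

\begin{lemma}\label{lem:coloring-to-box}
  If~$T$ has a strong~$k$-coloring, then~$\bx(G(T))\le k+n-1$.
\end{lemma}
\begin{proof}
  We first show that for any two disjoint arcs of the model,
  \begin{equation}\label{eq:dominated}
    \text{there is a pair~$P$ such that~$L_P$ contains one of them and~$H_P$ contains the other.}
  \end{equation}
  The two open gaps of an auxiliary pair~$P$ contain no endpoint of any arc.  Hence an arc disjoint from~$L_P$ lies in~$H_P$, and an arc disjoint from~$H_P$ lies in~$L_P$.  We may thus assume that both arcs belong to tasks.
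  \begin{itemize}
  \item Suppose that one of them is a long arc~$L_i$.  The other is a long arc~$H_j$ with~$j\ge i$ and~$h_j\ge\ell_i+2$, or a short arc~$S_x$ with~$x\ge2i+1$.  If~$j=i$ or~$x=2i+1$, take task~$i$.  Otherwise take~$(i;2i+1,\ell_i+1)$.  This pair exists because~$\lambda_i\le\ell_i<\rho_{i+1}$, where we use R2 if~$i$ is a peak.
  \item Suppose that they are a long arc~$H_j$ and a short arc~$S_x$, so that~$x\le2j-1$.  If~$x=2j-1$, take task~$j$.  Otherwise take~$(j-1;2j-1,h_j-1)$, which exists because~$\lambda_{j-1}<h_j\le\rho_j$.
  \item If they are~$S_x$ and~$S_{x'}$ with~$x<x'$, take the pair of~$\Gamma_1$ in column~$x+1$.
  \end{itemize}

  The~$k$ color classes and the~$n-1$ paths partition the pairs into~$k+n-1$ families.  By~\eqref{eq:dominated} and Proposition~\ref{prop:functions}, it suffices to separate all pairs of one family by a single function.  Define a digraph on the family by~$P\to Q$ if~$H_P$ meets~$L_Q$.  Suppose that it is acyclic.  Number the pairs by positive integers~$t(P)$ in a topological order, and let~$f(\xi)$ be the largest~$t(P)$ with~$\xi\in H_P$, or zero if there is none.  Then~$f<t(Q)$ on~$L_Q$ and~$f\ge t(Q)$ on~$H_Q$, as required.

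  For a path the digraph is acyclic, as seen in the proof of Proposition~\ref{prop:clash}.  Suppose that the digraph of a color class has a cycle, and take a shortest one.  Call an edge~$j\to i$ \emph{backward} if~$i<j$.  Such an edge has~$\ell_i\ge h_j$, and since the coloring is proper,~$i$ is a peak and~$j$ is a dip.  If the cycle had two backward edges~$j\to i$ and~$j'\to i'$, say with~$\ell_i\ge\ell_{i'}$, then~$\ell_i\ge h_{j'}$, and the edge~$j'\to i$ would give a shorter cycle.  So the cycle consists of one backward edge~$j\to i$ and an increasing path from~$i$ to~$j$.  This path contains no gate, because the coloring is strong.  It therefore has an edge from a peak~$g$ to a dip~$g'$, which forces~$g'=g+1$.  By R2,~$\ell_g\ge\ell_i\ge h_j\ge h_{g'}$.  Hence~$g$ and~$g'$ conflict, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We reduce from a game with pebbles on \emph{tracks}~$1,\ldots,w$, where~$w\ge2$.  A \emph{program} is a nonempty list of \emph{rounds}, and a round gives each track~$j$ one of four instructions.
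\begin{itemize}
\item \emph{keep}: a pebble on~$j$, if there is one, stays.
\item \emph{push}: a pebble on~$j$, if there is one, moves to~$j-1$.
\item \emph{choose}: a pebble on~$j$, if there is one, either stays or moves to~$j-1$.
\item \emph{put}: a pebble is placed on~$j$, if there is none, and stays.
\end{itemize}
Track~$1$ always gets \emph{keep}.  An \emph{execution} starts with no pebbles and makes the choices arbitrarily.  The instructions of a round are carried out simultaneously, and two pebbles on the same track merge.  The \emph{outcome} is the set of tracks occupied at the end.  We require of a program that in every execution, every track of the outcome receives a moving pebble in the last round.  Two programs on~$w$ tracks are \emph{compatible} if they have outcomes~$O$ and~$O'$ such that no~$j\in O$ satisfies~$w+1-j\in O'$.

The following is a reformulation of planar monotone satisfiability.  Its proof is in the appendix.

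\begin{proposition}\label{prop:pebbles}
  It is NP-hard to decide whether two programs are compatible.
\end{proposition}

Let~$k=w+2$.  We translate a program with~$R$ rounds into a sequence of tasks consisting of a prologue and~$N=Rw$ \emph{stages}.  For~$0\le t<R$ and~$1\le j\le w$, stage~$s=tw+j-1$ simulates the instruction of track~$j$ in round~$t+1$.

A gate is \emph{in band~$b$} if it is contained in~$(b,b+1)$, where~$b$ is an integer.  For~$s=0,\ldots,N$, the \emph{wall}~$W_s$ is a list of~$k-1$ gates, in the bands~$s+k-1,s+k-2,\ldots,s+1$ in this order.  The gate in band~$b$ is~$(b,b+1)$, with two exceptions.  The last gate is~$(s+\frac74,s+2)$.  If~$s\ge1$ and stage~$s-1$ simulates \emph{push}, then the first gate is~$(s+k-1,s+k-\frac12)$.  The gates of a wall conflict pairwise.

The prologue consists of the gates~$(b,b+1)$ for~$b=k-1,\ldots,0$, the peak of level~$k$, and the wall~$W_0$.  Stage~$s$ consists of the tasks~$A_1,\ldots,A_7$ of Table~\ref{tbl:stage}, followed by~$W_{s+1}$.  Numbers and bands are said to be \emph{relative to~$s$} if~$s$ has been subtracted from them.  Relative to~$s$, the wall~$W_s$ has the bands~$1,\ldots,k-1$, and the wall~$W_{s+1}$ has the bands~$2,\ldots,k$.

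\begin{table}[ht]
  \centering\small
  \caption{Stage~$s$, relative to~$s$.  The last three columns are the colorings used in Lemma~\ref{lem:complete}.}
  \label{tbl:stage}
  \medskip
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l l l c c c}
    \toprule
    & task & variant & idle & stay & move\\
    \midrule
    $A_1$ & peak of level $k+\frac12$ & & $c_1$ & $c_0$ & $c_2$\\
    $A_2$ & gate $(1,\frac52)$ & $(1,2)$ for \emph{put} & $c_2$ & $c_1$ & $c_1$\\
    $A_3$ & gate $(2,3)$ & & $c_2$ & $c_2$ & $c_1$\\
    $A_4$ & peak of level $k+1$ & & $c_1$ & $c_1$ & $c_2$\\
    $A_5$ & dip of level $\frac74$ & & $c_0$ & $c_0$ & $c_0$\\
    $A_6$ & gate $(k-\frac12,k+1)$ & $(k,k+1)$ for \emph{keep} and \emph{put} & $c_0$ & $c_0$ & $c_{k-1}$\\
    $A_7$ & dip of level $2$ & & $c_1$ & $c_1$ & $c_0$\\
    \midrule
    $W_{s+1}$ & gate $(k,k+1)$ & $(k,k+\frac12)$ for \emph{push} & $c_0$ & $c_0$ & $c_0$\\
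    & gates $(b,b+1)$, $b=k-1,\ldots,3$ & & $c_b$ & $c_b$ & $c_b$\\
    & gate $(\frac{11}4,3)$ & & $c_2$ & $c_2$ & $c_1$\\
    \bottomrule
  \end{tabular}
\end{table}

The state of track~$j$ after~$t$ rounds is kept in band~$tw+j+1$.  Thus, relative to a stage that simulates track~$j$, band~$2$ holds the old state of this track and band~$k$ holds its new state.  For~$j\ge2$, band~$k-1$ holds the new state of track~$j-1$.

Now take two programs, with~$N$ and~$N'$ stages.  To \emph{reflect} a sequence, reverse its order and apply the map~$y\mapsto N+N'+k+2-y$ to all tasks.  Reflection exchanges peaks with dips, and it preserves proper and strong colorings.  The sequence~$T$ consists of
\begin{itemize}
\item the \emph{first half}, which is the sequence of the first program;
\item the \emph{middle peak}, of level~$N+k+\frac14$, followed by the \emph{middle dip}, of level~$N+\frac74$; and
\item the \emph{second half}, which is the reflected sequence of the second program.
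\end{itemize}
Reflecting~$T$ yields the sequence built from the same programs in the opposite order, so the two halves play symmetric roles.  The second half starts with a reflected wall~$\overline{W}$, whose bands relative to~$N$ are~$k,\ldots,2$.  Relative to~$N$, band~$j+1$ holds the final state of track~$j$ of the first program, and that of track~$w+1-j$ of the second.

\begin{lemma}\label{lem:regular}
  The sequence~$T$ is~$k$-regular.
\end{lemma}
\begin{proof}
  The two prologues give R1.  The peaks of the first half have the levels~$k,k+\frac12,k+1,\ldots,k+N$, and the middle peak is higher.  The dips in the sequence of the second program have the levels~$\frac74,2,\frac{11}4,3,\ldots,N'+1$.  They reflect to peaks of increasing levels, starting at~$N+k+1$.  This gives R2 for peaks, and by symmetry for dips.

  By symmetry it suffices to check R3 for the tasks of the first half and the middle peak.  In the prologue, all finite ends are at most~$k$ and there is no earlier dip.  Consider stage~$s$, relative to~$s$.  Its finite ends are at most~$k+1$, and all peaks after~$A_1$ have level at least~$k+1$.  The finite ends of~$A_1,\ldots,A_5$ are at least~$1$, and the dips before them have level at most~$1$.  The remaining finite ends are at least~$2$, and the dips before them have level at most~$2$.  The middle peak is higher than all earlier dips and lower than all later peaks.
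\end{proof}

Consider a proper~$k$-coloring of~$T$.  A gate of a wall in band~$b$ is \emph{marked} if some earlier task of the same color has lower end at least~$b+\frac12$.  Such a task is a \emph{witness} of the mark.  Marks play the role of pebbles.

Relative to~$s$, let~$c_b$ denote the color of the gate of~$W_s$ in band~$b$, for~$1\le b\le k-1$, and let~$c_0$ be the color missing from~$W_s$.  The last peak before~$W_s$ has level~$k$, and the first dip after~$W_s$ has level~$\frac74$.  Both conflict with all gates of~$W_s$.  Hence, for~$0\le s\le N$,
\begin{equation}\label{eq:missing}
  \text{the last peak before~$W_s$ and the first dip after~$W_s$ have the color missing from~$W_s$.}
\end{equation}

\begin{lemma}\label{lem:stage}
  In every proper~$k$-coloring of~$T$, the following hold for each stage~$s$, relative to~$s$.
  \begin{enumerate}[i)]
  \item For~$3\le b\le k-1$, the gates of~$W_s$ and~$W_{s+1}$ in band~$b$ have the same color.
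  \item Suppose that the instruction is \emph{put} or the gate of~$W_s$ in band~$2$ is marked.  Then either the instruction allows staying and the gate of~$W_{s+1}$ in band~$k$ is marked, or it allows moving and the gate of~$W_{s+1}$ in band~$k-1$ is marked with witness~$A_6$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let~$\sigma$ be the color missing from~$W_{s+1}$.  By~\eqref{eq:missing},~$A_4$ has color~$\sigma$ and~$A_5$ has color~$c_0$.  They are consecutive and thus conflict, so~$\sigma\ne c_0$.  The first dip after~$W_{s+1}$ has color~$\sigma$ and level~$\frac{11}{4}$, and it conflicts with the gates of~$W_s$ in the bands~$b\ge3$.  Hence
  \[
    \sigma\in\{c_1,c_2\}.
  \]
  In particular,~$c_0,c_3,\ldots,c_{k-1}$ all occur in~$W_{s+1}$.  The color~$c_0$ was used for a peak of level~$k$, so it occurs in band~$k$.  For~$b\ge3$, the color~$c_b$ cannot occur in a band below~$b$.  By downward induction, it occurs in band~$b$.

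  (ii) The gates~$A_2$ and~$A_3$ conflict with the peak of level~$k$ and with the gates of~$W_s$ in the bands~$b\ge3$.  So their colors are in~$\{c_1,c_2\}$.  The gate~$A_2$ also conflicts with a task of color~$c_2$: for \emph{put} with the gate of~$W_s$ in band~$2$, and otherwise with the witness of its mark.  Hence~$A_2$ has color~$c_1$.

  The peak~$A_1$ conflicts with all gates of~$W_{s+1}$ in the bands below~$k$, so its color is~$c_0$ or~$\sigma$.  If it is~$c_0$, then the gate of~$W_{s+1}$ in band~$k$ is marked with witness~$A_1$.  This gate does not conflict with~$A_1$, so the instruction is not \emph{push}.

  Now suppose that~$A_1$ has color~$\sigma$.  Since~$A_1$ conflicts with~$A_2$ and~$A_3$, we get~$\sigma=c_2$, and~$A_3$ has color~$c_1$.  The dip~$A_7$ conflicts with~$A_3$ and with the gates of~$W_s$ in the bands~$b\ge2$, so it has color~$c_0$.  The gate~$A_6$ conflicts with~$A_4$, with~$A_7$, and with the gates of~$W_{s+1}$ in the bands below~$k-1$.  The only color left for it is that of the gate of~$W_{s+1}$ in band~$k-1$, which is thus marked with witness~$A_6$.  As these two gates do not conflict, the instruction is neither \emph{keep} nor \emph{put}.
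\end{proof}

\begin{lemma}\label{lem:sound}
  If~$T$ has a proper~$k$-coloring, then the two programs are compatible.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:stage}(i), a mark passes from wall to wall, with the same witness, until its band becomes band~$2$ relative to the current wall.  We execute the first program, letting each pebble stay or move as given by Lemma~\ref{lem:stage}(ii).  By induction, if track~$j$ is occupied after~$t$ rounds, then the gate of~$W_{tw}$ in band~$tw+j+1$ is marked.  Let~$O$ be the outcome.

  From now on we work relative to~$N$, and~$c_0,\ldots,c_{k-1}$ refer to~$W_N$.  Each~$j\in O$ receives a moving pebble in the last round, so its mark has a witness~$A_6$.  Thus, for each~$j\in O$, the first half contains a gate of color~$c_{j+1}$ with lower end~$j+\frac32$.  Let~$d_b$ be the color of the gate of~$\overline{W}$ in band~$b$.  By symmetry, the second program has an outcome~$O'$ such that whenever~$w+1-j\in O'$, the second half contains a gate of color~$d_{j+1}$ with upper end~$j+\frac32$.

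  We claim that
  \[
    d_b=c_b\quad\text{for }b=2,\ldots,k-1.
  \]
  Let~$d$ be the color missing from~$\overline{W}$.  By the reflection of~\eqref{eq:missing}, it is the color of the middle peak and of a dip of level~$2$ after~$\overline{W}$.  The middle peak conflicts with the middle dip, which has color~$c_0$.  The dip of level~$2$ conflicts with the gates of~$W_N$ in the bands~$b\ge2$.  Hence~$d=c_1$.  As~$c_0$ was used for a peak of level~$k$, we have~$d_k=c_0$.  For~$b\ge2$, the color~$c_b$ cannot occur in~$\overline{W}$ in a band below~$b$, and the claim follows by downward induction.

  If~$j\in O$ and~$w+1-j\in O'$, then the two gates found above have the same color and conflict.  So there is no such~$j$.
\end{proof}

\begin{lemma}\label{lem:complete}
  If the two programs are compatible, then~$T$ has a strong~$k$-coloring.
\end{lemma}
\begin{proof}
  Fix executions whose outcomes~$O$ and~$O'$ show compatibility.  We color the first half from left to right.  For each color~$c$, let~$\beta(c)$ be the largest lower end of a task colored~$c$ so far.  Let~$\alpha(c)$ be the value that~$\beta(c)$ had just after the last gate colored~$c$.  Both are initially~$-\infty$.  We obey two rules.
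  \begin{itemize}
  \item A gate~$(\ell,h)$ gets a color~$c$ with~$\beta(c)<h$.
  \item A dip of level~$h$ gets a color~$c$ with~$\alpha(c)<h$.  If it immediately follows a peak, then~$c$ differs from the color of that peak.
  \end{itemize}
  The first rule excludes a conflict between a gate and an earlier task of its color.  The second does the same for a dip, and it also excludes a forbidden triple ending at the dip.  So the coloring is strong.

  We call a band \emph{occupied} if the track it holds has a pebble in the part of the execution simulated so far.  We maintain that after~$W_s$, relative to~$s$, the colors can be named~$c_0,\ldots,c_{k-1}$ so that
  \begin{equation}\label{eq:invariant}
    \begin{aligned}
      &\alpha(c_0)\le\tfrac32,\quad\beta(c_0)=k,\qquad\alpha(c_1)=\beta(c_1)=\tfrac74,\\
      &\alpha(c_b)=\beta(c_b)=\begin{cases} b+\frac12 & \text{if band~$b$ is occupied,}\\ b & \text{otherwise,}\end{cases}\qquad 2\le b\le k-1.
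    \end{aligned}
  \end{equation}
  In the prologue, give color~$c_b$ to the gates in band~$b$ and color~$c_0$ to the peak.  This obeys the rules and establishes~\eqref{eq:invariant} for~$s=0$.

  In stage~$s$ we use one of the last three columns of Table~\ref{tbl:stage}.  We use ``idle'' if band~$2$ is not occupied and the instruction is not \emph{put}.  Otherwise we use ``stay'' or ``move,'' according to what the pebble does.  In all columns,~$A_5$ obeys the second rule, because~$\alpha(c_0)\le\frac32$ and~$A_4$ has another color.  We check the other tasks.
  \begin{itemize}
  \item \emph{Idle.}  We have~$\beta(c_2)=2$ and~$A_2=(1,\frac52)$, so~$c_2$ can take~$A_2$,~$A_3$, and the last gate of the wall.  The color~$c_1$ takes no gate, so~$\alpha(c_1)=\frac74<2$ at~$A_7$.  The value~$\beta(c_0)$ remains~$k$, which permits~$A_6$ and the first gate of the wall.
  \item \emph{Stay.}  The color~$c_1$ takes~$A_2$ while~$\beta(c_1)=\frac74$, and it still has~$\alpha(c_1)=\frac74$ at~$A_7$.  Since~$\beta(c_2)\le\frac52$, the color~$c_2$ can take~$A_3$ and the last gate of the wall.  The peak~$A_1$ raises~$\beta(c_0)$ to~$k+\frac12$.  This permits~$A_6$, and it permits the first gate of the wall because the instruction is not \emph{push}.
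  \item \emph{Move.}  The color~$c_1$ takes~$A_2$ and~$A_3$ while~$\beta(c_1)=\frac74$, and the last gate of the wall while~$\beta(c_1)=2$.  The color~$c_2$ takes only peaks.  At~$A_7$ we still have~$\alpha(c_0)\le\frac32$, and~$\beta(c_0)$ remains~$k$.  The gate~$A_6=(k-\frac12,k+1)$ sets~$\beta(c_{k-1})$ to~$k-\frac12$.
  \end{itemize}
  In each case~$\beta(c_b)\le b+\frac12$ for~$3\le b\le k-1$, so the other gates of the wall obey the first rule.  At the end of the stage, the color of~$A_4$ has~$\alpha\le\frac52$ and~$\beta=k+1$, and the color of the last gate has~$\alpha=\beta=\frac{11}4$.  They become~$c_0$ and~$c_1$ relative to~$s+1$.  The old~$c_0$ becomes~$c_{k-1}$, and the old~$c_b$ with~$b\ge3$ becomes~$c_{b-1}$.  Then~\eqref{eq:invariant} holds again.

  We now work relative to~$N$.  Give color~$c_0$ to the middle dip, as permitted by~\eqref{eq:invariant}.  Color the second half and the middle peak symmetrically, with colors~$c'_0,\ldots,c'_{k-1}$, and identify
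  \[
    c'_0=c_1,\qquad c'_1=c_0,\qquad c'_{k+1-b}=c_b\quad(2\le b\le k-1).
  \]
  The two middle tasks have different colors.  A conflict within a color class, or a forbidden triple, must therefore start at a task~$i$ of the first half and end at a task~$j$ of the second half, with~$\ell_i\ge h_j$.  We exclude this using~\eqref{eq:invariant} and its reflection.  For the color~$c_0$ we have~$\ell_i\le k<k+\frac14\le h_j$.  For the color~$c_1$ we have~$\ell_i\le\frac74<2\le h_j$.  For a color~$c_b$ with~$b\ge2$ we have~$\ell_i\le b+\frac12\le h_j$.  Here the first inequality is strict unless~$b-1\in O$, and the second is strict unless~$w+1-(b-1)\in O'$.  By the choice of~$O$ and~$O'$, at least one of them is strict.
\end{proof}

We can now assemble the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The problem is in NP: we may assume that the bound is at most~$|V(G)|$, and a list of interval models is a certificate.

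  Given two programs on~$w$ tracks, let~$k=w+2$, build the sequence~$T$, and let~$n$ be its length.  By Lemma~\ref{lem:regular}, the circular-arc graph~$G(T)$ is defined.  It can be constructed in polynomial time, and its vertex set is the union of two cliques and an independent set.  If the programs are compatible, then~$\bx(G(T))\le k+n-1$ by Lemmas~\ref{lem:complete} and~\ref{lem:coloring-to-box}.  The converse follows from Lemmas~\ref{lem:box-to-coloring} and~\ref{lem:sound}.  Proposition~\ref{prop:pebbles} completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:pebbles}}

A formula in conjunctive normal form is \emph{monotone} if each clause has only positive or only negative literals.  In a \emph{monotone rectilinear representation}, the variables are disjoint segments of the horizontal axis.  The positive clauses are horizontal segments above the axis, and the negative clauses are horizontal segments below it.  Each clause is joined to its variables by vertical segments, its \emph{legs}, and the drawing has no crossings.

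\begin{theorem}[\cite{deberg}]\label{thm:sat}
  It is NP-complete to decide the satisfiability of a monotone formula with at most three literals per clause, given with a monotone rectilinear representation.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:pebbles}]
  Take a formula as in Theorem~\ref{thm:sat}.  We go through the variables from left to right, and for each we create the following tracks in increasing order:
  \begin{itemize}
  \item one track for each of its negative legs, from left to right;
  \item a lower spare track, a \emph{home} track, and an upper spare track; and
  \item one track for each of its positive legs, from left to right.
  \end{itemize}
  In the first program, each instruction listed below occupies its own round, in which all other tracks get \emph{keep}.

  Process the positive clauses in nonincreasing order of height.  For a clause with legs~$j_1>\cdots>j_q$, apply \emph{put} to~$j_1$.  Then, for~$j=j_1,j_1-1,\ldots,j_q+1$, apply \emph{choose} to~$j$ if it is a leg of this clause, and \emph{push} otherwise.  The new pebble ends on a leg of the clause, and every leg is possible.  No leg of an earlier clause lies between~$j_q$ and~$j_1$, since it would meet the segment of the current clause.  So the earlier pebbles are not affected.

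  Next, for each variable, apply \emph{push} to its positive legs in decreasing order.  This gathers their pebbles on the upper spare track.  Finally, add one round that applies \emph{push} to all tracks other than~$1$.  All pebbles move to home tracks in this round, so the requirement on programs is met.  The outcomes are exactly the sets of home tracks obtained by selecting one variable from each positive clause.

  The second program is built in the same way for the negative clauses, after renumbering the tracks by~$j\mapsto w+1-j$.  The two programs are compatible if and only if we can select a variable from each clause so that no variable is selected for both a positive and a negative clause.  This is the case if and only if the formula is satisfiable.
\end{proof}

\end{document}
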